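# Euclidean Curve Simplification in Strongly Subcubic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Curve simplification asks for a smallest subsequence of the $n$ vertices of a curve in $\mathbb R^d$ such that each new edge is within distance $\delta$ of the subcurve it replaces. The classical algorithms for the Hausdorff and the Fréchet distance take $O(n^3d)$ time. Bringmann and Chaudhury [SoCG'19] give a conditional lower bound that excludes $O(n^{3-\varepsilon}\,\mathrm{poly}(d))$ time under every $L_p$ norm with $1\le p<\infty$ and $p\ne2$. They leave the Euclidean norm open.

We show that the Euclidean norm is a true exception. There is an absolute constant $\varepsilon>0$ such that, for both distances, an optimal simplification can be computed deterministically in $O(n^2d+n^{3-\varepsilon})$ time. The algorithm is exact and works for arbitrary real coordinates.

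We use a split into well-separated and aligned pairs, resembling the one that van der Hoog, van der Horst, Rotenberg, and Wulf use for the Fréchet distance in tilings. We combine it with a recent data structure for thin matrix products by Alman and Vassilevska Williams.

## 1 Introduction

Simplification replaces a polygonal curve by a similar curve with fewer vertices. It is a basic operation in cartography, computer graphics, and the analysis of trajectories and time series. In the standard formulation, we keep a subsequence of the vertices. Each new edge, called a *shortcut*, must be within distance $\delta$ of the subcurve that it skips. Depending on the distance measure, this is *local Hausdorff* or *local Fréchet* simplification.

Imai and Iri [15] solve the Hausdorff version by testing all shortcuts and computing a shortest path among the valid ones. Godau [12] does the same for the Fréchet distance. In $\mathbb R^d$, both algorithms take $O(n^3d)$ time under the Euclidean norm.

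**Conditional lower bounds.** Buchin, Buchin, Konzack, Mulzer, and Schulz [6] exclude strongly subquadratic time in high dimensions under the Strong Exponential Time Hypothesis.

Bringmann and Chaudhury [5] obtain a cubic bound from the $\forall\forall\exists$-OV hypothesis. The underlying problem is, given sets $A,B,C\subseteq\{0,1\}^d$ of size $n$, to decide whether every pair in $A\times B$ forms an orthogonal triple with some vector of $C$. The hypothesis states that this cannot be done in $O(n^{3-\varepsilon}\,\mathrm{poly}(d))$ time for any $\varepsilon>0$. Under it, they exclude the same running time for both simplification problems, for every $L_p$ norm with $p\in[1,\infty)\setminus\{2\}$. They prove that their type of gadget cannot exist for $p=2$, and they leave open whether the Euclidean norm admits a faster algorithm.

**Avoiding lower bounds through low dimension.** In the plane, Chan and Chin [8] solve the Hausdorff version in $O(n^2)$ time. Agarwal and Varadarajan [1] obtain $O(n^{4/3+\varepsilon})$ time for certain non-Euclidean error measures. Storandt and Zink [18] solve the planar Fréchet version in $O(n^2\log n)$ time.

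In higher dimensions, Barequet, Chen, Daescu, Goodrich, and Snoeyink [4] solve the Euclidean Hausdorff version in $O(n^2\log n)$ time for $d=3$, and in $n^{3-\Omega(1/d)}$ time in general. This saving disappears as $d$ grows. To our knowledge, no exponent below 3 that is independent of $d$ was known for either distance.

**Contribution.** We answer the question of Bringmann and Chaudhury for both local measures. An optimal Euclidean simplification can be computed in $O(n^2d+n^{3-\varepsilon})$ time for an absolute constant $\varepsilon>0$ (Theorem 5). Under their hypothesis, strongly subcubic time is therefore possible precisely for $p\in\{2,\infty\}$ (Corollary 15).

We also relate simplification to the $(\max,+)$ matrix product. The Hausdorff version reduces to a single such product (Theorem 14). In dimension $\Theta(n)$, both versions are at least as hard as deciding whether such a product has a non-positive entry (Theorem 4).

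Our approach resembles that of van der Hoog, van der Horst, Rotenberg, and Wulf [14], who compute the Fréchet distance between paths in a tiling. For *well-separated* pairs of subpaths, their distance test splits into one term from each side, so these pairs can be processed in bulk. The remaining *aligned* pairs are handled by brute force, and a counting argument bounds the cost. We apply a similar split to the two endpoints of a shortcut. The main obstacle is that our tests also involve the length of the shortcut, which belongs to neither side. Lemma 12 removes it.

For the bulk processing we use the thin matrix product technique with which Alman and Vassilevska Williams [2] obtain strongly subcubic all-pairs shortest paths. That technique is theirs, and our polynomial saving depends on it. We prove the version we need in Appendix A, so nothing rests on the exact formulation in [2].

Three further ideas come from earlier work:

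- Sorting the terms of a comparison by side is due to Fredman [11]. Barba et al. [3] extend this to polynomial comparisons.
- Combining a matrix product with a few brute-force corrections goes back to Matoušek [16].
- Chan, Vassilevska Williams, and Xu [7] reduce real $(\min,+)$ products to triangle problems in sparse graphs.

Our $\varepsilon$ is very small, and we do not compute it. We do not treat *global* Fréchet simplification, which is also studied in [5].

## 2 Preliminaries

Let $P=(p_1,\dots,p_n)$ be a polygonal curve in Euclidean $\mathbb R^d$, and let $P[i:j]$ be its subcurve from $p_i$ to $p_j$. The *error* of a shortcut $(i,j)$ with $i<j$ is the Hausdorff or continuous Fréchet distance between $P[i:j]$ and the segment $p_ip_j$. The shortcut is *valid* if its error is at most $\delta$.

The valid shortcuts form a directed graph $G_\delta$ on $[n]$. An optimal simplification is a shortest path from $1$ to $n$ in $G_\delta$. Given $G_\delta$, we find it in $O(n^2)$ time.

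We use the real RAM with arithmetic, square roots, comparisons, and $O(\log n)$-bit integers. We make no general position assumption.

**Intervals and conflicts.** Let $s_{ij}=\|p_i-p_j\|^2$. Expanding the inner product gives Stewart's identity:

$$\|(1-\lambda)p_i+\lambda p_j-p_k\|^2=(1-\lambda)s_{ik}+\lambda s_{kj}-\lambda(1-\lambda)s_{ij}. \tag{1}$$

This is the only special property of the Euclidean norm that our algorithm uses.

Fix $(i,j)$. Let $I_k$ be the set of $\lambda\in[0,1]$ for which (1) is at most $\delta^2$. It is a closed interval, possibly empty. Define

$$I_k^\uparrow=\{\mu\in[0,1]:\mu\ge\lambda\text{ for some }\lambda\in I_k\},\qquad I_k^\downarrow=\{\mu\in[0,1]:\mu\le\lambda\text{ for some }\lambda\in I_k\}.$$

The sets $I_k^\uparrow$ are totally ordered by inclusion, and so are the sets $I_k^\downarrow$. A pair $k\le k'$ is a *conflict* if $I_k^\uparrow\cap I_{k'}^\downarrow=\emptyset$. The following is the usual description by ordered stabbing [13].

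**Lemma 1.** *A shortcut $(i,j)$ is valid for the Hausdorff distance if and only if there is no conflict $(k,k)$ with $i<k<j$. It is valid for the Fréchet distance if and only if there is no conflict $(k,k')$ with $i<k\le k'<j$.*

*Proof.* The pair $(k,k)$ is a conflict exactly when $I_k$ is empty. The $\delta$-neighbourhood of a segment is convex, so it contains $P[i:j]$ exactly when it contains all its vertices. In that case the segment is also within distance $\delta$ of $P[i:j]$, since the nearest-point projection of $P[i:j]$ covers the segment. This proves the first claim.

A Fréchet matching of cost at most $\delta$ gives values $\lambda_{i+1}\le\dots\le\lambda_{j-1}$ with $\lambda_k\in I_k$. Hence there is no conflict.

Conversely, suppose there is no conflict. Then each $I_k=[e_k,f_k]$ is non-empty, and $e_k\le f_{k'}$ for $k\le k'$. The values $\lambda_k=\max_{i<l\le k}e_l$ are non-decreasing and satisfy $\lambda_k\in I_k$. Set $\lambda_i=0$ and $\lambda_j=1$, match each $p_k$ to parameter $\lambda_k$, and interpolate linearly. By convexity of the norm, this matching has cost at most $\delta$. ∎

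**Formulas.** By the Tarski–Seidenberg theorem [19], each first-order formula over the reals is equivalent to a Boolean combination of sign conditions on finitely many polynomials. A fixed formula can therefore be evaluated in constant time.

**Cuttings.** A hyperplane *crosses* a set if it meets the set but does not contain it.

**Lemma 2 (Chazelle [9]).** *Let $h$ be a constant. Given a multiset of at most $N$ hyperplanes in $\mathbb R^h$ and $2\le r\le N$, we can deterministically compute, in $N\cdot r^{O(1)}$ time, a cover of $\mathbb R^h$ by $r^{O(1)}$ cells. Each cell is a relatively open, possibly unbounded simplex that is crossed by at most $N/r$ of the hyperplanes.*

The usual statement concerns only the interiors of full-dimensional simplices. To cover their boundaries, apply it recursively in the affine hull of each facet.

**Thin matrix products.** We prove the following in Appendix A.

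**Lemma 3 (after Alman and Vassilevska Williams [2]).** *For every $\eta>0$ there is a constant $C$ with the following property. Let $D\ge2$ and $N\ge D^C$. Given $X\in\{0,1\}^{N\times D}$ and $Y\in\{0,1\}^{D\times N}$, we can deterministically build, in $O(N^2/D)$ time, a data structure that returns any entry of the integer product $XY$ in $O(D^\eta)$ time.*

## 3 A lower bound from $(\max,+)$ products

The $(\max,+)$ product of two matrices is $(A\otimes B)[i,j]=\max_k(A[i,k]+B[k,j])$. We first show that Euclidean simplification contains a question about this product, which motivates our use of Lemma 3. The layout of the curve follows [5, 6].

**Theorem 4.** *Given integer $n\times n$ matrices $A$ and $B$, we can construct in $O(n^2)$ time a value $\delta$ and a curve with $3n+2$ vertices in $\mathbb R^{n+2}$ with the following property. For either distance, the curve has a simplification with at most four vertices if and only if $A\otimes B$ has a non-positive entry.*

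*Proof.* Let $W\ge1$ bound the absolute values of all entries. Set $\zeta=1/(100nW^2)$ and $\delta^2=1+\zeta/2$. Let $\mathbf e_k$ be the $k$-th unit vector of $\mathbb R^n$. In $\mathbb R\times\mathbb R^n\times\mathbb R$, define

$$a_i=(-10,-\zeta A[i,\cdot],0),\qquad c_k=(0,\mathbf e_k,0),\qquad b_j=(10,-\zeta B[\cdot,j],0).$$

The curve starts at $o=(-10,0,10)$. It visits all $a_i$, then all $c_k$, then all $b_j$, and ends at $o'=(10,0,10)$.

The points $a_i$ are within distance $1/50$ of each other, so every shortcut $oa_i$ is valid. Every other shortcut from $o$ skips $a_1$. It also lies in the halfspace where the first and last coordinates have a non-negative sum. The distance from $a_1$ to this halfspace exceeds 7, so the shortcut is invalid. Symmetrically, the valid shortcuts into $o'$ are exactly those from the points $b_j$. Thus four vertices suffice if and only if some shortcut $a_ib_j$ is valid.

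Consider the point with parameter $\frac12+\mu$ on $a_ib_j$, and let $w\in\mathbb R^n$ be its middle part. Its squared distance to $c_k$ is

$$1+\zeta\,(A[i,k]+B[k,j])+\big(400\mu^2+2\zeta\mu\,(B[k,j]-A[i,k])\big)+\|w\|^2 .$$

We have $\|w\|^2\le n\zeta^2W^2=\zeta/100$. The term in large parentheses is at least $-\zeta^2W^2/100\ge-\zeta/100$.

If $A[i,k]+B[k,j]\ge1$ for some $k$, the squared distance exceeds $\delta^2$ for all $\mu$, and the shortcut is invalid. Otherwise, all $c_k$ are within distance $\delta$ of the midpoint. We match the skipped $a$-vertices to $a_i$, all $c_k$ to the midpoint, and the skipped $b$-vertices to $b_j$. This shows that the shortcut is valid. ∎

## 4 Upper bound

Our main result computes the entire shortcut graph.

**Theorem 5.** *There is an absolute constant $\varepsilon>0$ such that the following holds for both the Hausdorff and the Fréchet distance. Given $\delta\ge0$ and a curve with $n$ vertices in Euclidean $\mathbb R^d$, we can deterministically compute $G_\delta$, and hence an optimal simplification, in $O(n^2d+n^{3-\varepsilon})$ time.*

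The term $n^2d$ only pays for the values $s_{ij}$. For $d\le n$, Strassen's algorithm computes them from the Gram matrix in $O(n^{2.81})$ time. So the total time is strongly subcubic on the instances of Theorem 4 as well.

**Corollary 6.** *Given $\ell\ge2$, a minimum-error simplification with at most $\ell$ vertices can be computed in $O(n^2d+n^{3-\varepsilon}\log n)$ expected time.*

We prove the corollary at the end of this section.

**Additional definitions.** Let $g=\lfloor n^\alpha\rfloor$ for a small constant $\alpha\in(0,\frac12]$. We cut $[n]$ into *blocks* of $g$ consecutive indices, leaving fewer than $g$ indices over.

All exponents hidden in $g^{O(1)}$ are independent of $\alpha$, $n$, and $d$. The lemmas below hold for all sufficiently small $\alpha$, and we choose $\alpha$ last. Fix a block $K$.

**Definition 7.** A *test* is a statement about a pair $(i,j)\in[n]^2$ of the form

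$$\varphi(\delta;\ s_{ik_1},\dots,s_{ik_h};\ s_{k_1j},\dots,s_{k_hj};\ s_{ij}),$$

where $k_1,\dots,k_h\in K$ and $\varphi$ comes from a fixed finite set of first-order formulas. The test is *split* if it does not use $s_{ij}$.

A *test system* consists of $g^{O(1)}$ explicit lists of $g^{O(1)}$ tests each. It is split if all its tests are. A *counting query* names a pair $(i,j)$ and a list, and asks how many tests in the list hold for $(i,j)$.

**Algorithm overview.** We sweep over the blocks and maintain a wave-front. For each shortcut, the wave-front records the part of the segment that is still available to later vertices. Advancing one shortcut across one block takes $\Theta(g)$ time directly. We will do it with a polylogarithmic number of counting queries instead.

We first answer counting queries for a split system. Let $q=g^{O(1)}$ be the total length of its lists, and set $r=gq$.

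Consider a test $\tau$ in the system. It is decided by the signs of at most $b$ polynomials, where $b$ is a constant. Let $y_j^\tau$ be the vector of the non-constant monomials in $s_{k_1j},\dots,s_{k_hj}$ that occur in these polynomials. This vector has constant dimension. For fixed $i$, each polynomial is an affine function of $y_j^\tau$. We call the zero sets of the non-constant functions the *hyperplanes of $i$*.

We apply Lemma 2 with parameter $r$ to these at most $bn$ hyperplanes. We assign each $j$ to one cell $\sigma_\tau(j)$ that contains $y_j^\tau$. For each cell, we list the indices $i$ that have a hyperplane crossing it. Over all tests this takes $n\cdot g^{O(1)}=O(n^2)$ time.

**Definition 8.** The pair $(i,j)$ is *aligned* for $\tau$ if a hyperplane of $i$ crosses $\sigma_\tau(j)$. Otherwise it is *well-separated* for $\tau$.

We count the two kinds of tests separately.

**Case 1: Tests for which $(i,j)$ is well-separated.**

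**Lemma 9.** *After $O(n^2)$ preprocessing of a split system, the following query takes $O(g^{1/4})$ time. Given $(i,j)$ and a list, count the tests in the list that hold and for which $(i,j)$ is well-separated.*

*Proof.* Cells are convex. If no hyperplane of $i$ crosses a cell $\sigma$, then each affine function of $i$ has a constant sign on $\sigma$. So $\tau$ has the same outcome for all pairs $(i,j)$ with $\sigma_\tau(j)=\sigma$.

For each list we define 0/1 matrices $X$ and $Y$. Their common index ranges over the pairs $(\tau,\sigma)$ where $\tau$ is in the list and $\sigma$ is a cell of $\tau$ to which some index is assigned.

- $X[i,(\tau,\sigma)]=1$ exactly when no hyperplane of $i$ crosses $\sigma$ and the common outcome is true.
- $Y[(\tau,\sigma),j]=1$ exactly when $\sigma_\tau(j)=\sigma$.

The required count is $(XY)[i,j]$. Building all these matrices takes $n\cdot g^{O(1)}$ time.

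Choose a constant integer $c$ such that $D=g^c$ bounds both the number of lists and every inner dimension. Pad the matrices to inner dimension $D$, and apply Lemma 3 with $\eta=1/(4c)$. Its condition $n\ge D^C$ holds for $\alpha\le1/(cC)$. Preprocessing takes $D\cdot O(n^2/D)=O(n^2)$ time, and a query takes $O(D^\eta)=O(g^{1/4})$ time. ∎

**Case 2: Tests for which $(i,j)$ is aligned.**

**Lemma 10.** *After $O(n^2)$ preprocessing of a split system, the following query takes $O(\log n)$ time. Given $(i,j)$ and a list, count the tests in the list that hold and for which $(i,j)$ is aligned.*

*Proof.* For fixed $\tau$ and $j$, at most $bn/r$ indices $i$ form an aligned pair with $j$. So there are at most $q\cdot n\cdot bn/r=bn^2/g$ aligned triples $(\tau,i,j)$.

We enumerate them using the crossing lists of the cells, and evaluate each test directly. For each true outcome we record the list of $\tau$ together with $(i,j)$. Sorting the records takes $O(n^2\log n/g)=O(n^2)$ time. A query consists of two binary searches. ∎

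Together, Lemmas 9 and 10 answer counting queries for any split system in $O(g^{1/4})$ time.

**Searching by counting.** A *ranking* is a set $U$ of $g^{O(1)}$ items with a strict total order $\prec$ for each pair $(i,j)$, such that every statement "$u\prec v$" is a test. We add sentinels $\bot$ and $\top$ below and above all items.

**Lemma 11.** *For every ranking there is a test system, split if all comparisons are split, with the following property. Fix $(i,j)$, and let $Z$ be a prefix of $(U,\prec)$ for which membership can be decided in constant time. Then $O(\log^2n)$ counting queries and $O(\log^2n)$ further operations find the last item of $Z\cup\{\bot\}$ and its successor.*

*Proof.* Fix a balanced binary tree with leaf set $U$, and identify each node with its set of leaves. For every node $R$ and all $u^-,u^+\in U\cup\{\bot,\top\}$, the system has two lists:

1. the tests "$u^-\prec u\prec u^+$" for $u\in R$;
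2. the tests "$u^-\prec v\preceq u\preceq v'\prec u^+$" for $u\in R$ and $v,v'\in U$.

We maintain $u^-\in Z\cup\{\bot\}$ and $u^+\in(U\setminus Z)\cup\{\top\}$, starting from the two sentinels. Let $S$ be the set of items strictly between them, and let $m=|S|$. We stop when $m=0$.

Give the item of rank $\rho$ in $S$ the *score* $\rho(m+1-\rho)$. The average score is $(m+1)(m+2)/6$. The first list counts $S\cap R$, and the second gives the total score of $S\cap R$.

We descend from the root. Among the children that meet $S$, we always enter one with the largest average score. The average never decreases, so we reach an item $u\in S$ with score at least $(m+1)^2/6$. Both $\rho$ and $m+1-\rho$ are then at least $(m+1)/6$.

We replace $u^-$ by $u$ if $u\in Z$, and we replace $u^+$ by $u$ otherwise. At most $5m/6$ items remain in $S$. There are $O(\log n)$ rounds with $O(\log n)$ queries each. ∎

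**Removing the length of the shortcut.** We now allow tests that use $s_{ij}$. We locate $s_{ij}$ among the values at which some test changes its outcome. These values do not depend on $s_{ij}$, and the location has only $g^{O(1)}$ possible names.

**Lemma 12.** *Any test system can be preprocessed in $O(n^2)$ time so that counting queries take $O(g^{1/4}\log^2n)$ time.*

*Proof.* Fix $(i,j)$ and a test $\tau$. Let $Z_\tau\subseteq\mathbb R$ be the set of values $z$ that make $\tau$ true when substituted for its last argument. Each boundary point of $Z_\tau$ is a root of one of the polynomials of $\tau$ that does not vanish identically in $z$. So $Z_\tau$ has at most $b'$ boundary points, for a constant $b'$.

Create an item $(\tau,e)$ for every test $\tau$ in the system and every $e\in[b']$. Its value $\operatorname{val}(\tau,e)$ is the $e$-th smallest boundary point of $Z_\tau$, or $+\infty$ if there are fewer than $e$. The sentinels have values $-\infty$ and $+\infty$. Order the items by value, and break ties by a fixed numbering.

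The statement "$z$ is the $e$-th smallest boundary point of $Z_\tau$" is a first-order formula of constant size that does not use $s_{ij}$. Hence comparisons between items are split tests. Moreover, we can compare the value of any item with $s_{ij}$ in constant time.

By Lemma 11, we find consecutive items $u,v$ with $\operatorname{val}(u)\le s_{ij}<\operatorname{val}(v)$ using $O(\log^2n)$ queries to a split system. There are two possibilities.

- If $\operatorname{val}(u)=s_{ij}$, then a test $\tau$ holds if and only if $\operatorname{val}(u)\in Z_\tau$.
- Otherwise, $s_{ij}$ lies in the open interval $(\operatorname{val}(u),\operatorname{val}(v))$. This interval contains no boundary point of any $Z_\tau$. So $\tau$ holds if and only if $(\operatorname{val}(u),\operatorname{val}(v))\subseteq Z_\tau$.

For fixed $u$, $v$, and $\tau$, both replacement conditions are split tests. In advance, we create both replacement versions of every list, for all choices of $u$ and $v$. This is a split system with $g^{O(1)}$ lists, and one query to it gives the answer. We preprocess both split systems with Lemmas 9 and 10. ∎

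**Wave-front updates.** For a pair $(i,j)$, the *summary* of a set $K$ of consecutive indices consists of:

- a bit that says whether $K$ contains a conflict $k\le k'$;
- an index $k^\uparrow\in K$ for which $I_k^\uparrow$ is smallest;
- an index $k^\downarrow\in K$ for which $I_k^\downarrow$ is smallest.

**Lemma 13.** *A block can be preprocessed in $O(n^2)$ time so that its summary for any pair $(i,j)$ is found in $O(\sqrt g)$ time.*

*Proof.* By (1), the statement "$\lambda\in I_k$" is a fixed formula in $\lambda,\delta,s_{ik},s_{kj}$, and $s_{ij}$. Hence, for $k,k'\in K$, each of

$$I_k^\uparrow\cap I_{k'}^\downarrow=\emptyset,\qquad I_k^\uparrow\subseteq I_{k'}^\uparrow,\qquad I_k^\downarrow\subseteq I_{k'}^\downarrow$$

is a test. One counting query on the list of tests of the first kind, over all $k\le k'$, gives the bit.

The other two kinds define two rankings of $K$, with ties broken by index. Lemma 11 with $Z=\emptyset$ finds their first items, which are $k^\uparrow$ and $k^\downarrow$.

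We answer all counting queries with Lemma 12. The total time is $O(g^{1/4}\log^4n)=O(\sqrt g)$. ∎

We can now prove the main theorem.

*Proof of Theorem 5.* Compute all $s_{ij}$ in $O(n^2d)$ time. Consider the Fréchet distance first.

For a shortcut $(i,j)$, partition the indices strictly between $i$ and $j$ into *pieces*: at most $n/g$ whole blocks and at most $2g$ single indices. The summary of a single index takes constant time. We process the pieces in increasing order. The wave-front stores a processed index $k^*$ for which $I_k^\uparrow$ is smallest, once there is one.

For the next piece, we reject the shortcut if the piece contains a conflict or if $I_{k^*}^\uparrow\cap I_{k^\downarrow}^\downarrow=\emptyset$. Both families of sets are nested. So the second condition holds exactly when some earlier index forms a conflict with some index of the piece. If we do not reject, we replace $k^*$ by $k^\uparrow$ when the latter has the smaller set. By Lemma 1, the shortcuts that are never rejected are exactly the valid ones.

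For the Hausdorff distance, we only need to know whether a piece contains an index with $I_k=\emptyset$. For a block, this is a single counting query.

There are at most $n/g$ blocks. Each costs $O(n^2)$ for preprocessing and $O(n^2\sqrt g)$ for queries. The single indices cost $O(n^2g)$ in total. The running time is therefore

$$O\big(n^2d+n^3/\sqrt g+n^2g\big)=O\big(n^2d+n^{3-\alpha/2}\big).$$

For each block we build a constant number of test systems. Their formulas and size exponents do not depend on the input. They impose finitely many positive upper bounds on $\alpha$, none of which depends on $d$. We choose $\alpha$ to meet them all and set $\varepsilon=\alpha/2$. ∎

*Proof of Corollary 6.* Write $F_k(\lambda)$ for the convex function (1). By Lemma 1, the squared error of $(i,j)$ is

$$\max_{i<k\le k'<j}\ \ \min_{0\le\lambda\le\lambda'\le1}\ \max\{F_k(\lambda),F_{k'}(\lambda')\}.$$

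For the Hausdorff distance we take only $k=k'$, and an empty maximum is 0. Given the values $s_{ij}$, one error can thus be computed in $O(n^2)$ time.

The formula also shows that the error is strictly below $\delta>0$ exactly when there is no conflict among the intervals defined by $F_k(\lambda)<\delta^2$. The proof of Theorem 5 applies unchanged to these intervals. So we can also list all shortcuts with error strictly below a given value.

Call $\delta$ *feasible* if $G_\delta$ has a path from $1$ to $n$ with at most $\ell$ vertices. We maintain an infeasible $\delta^-$ and a feasible $\delta^+$, initially $-\infty$ and $+\infty$. In each round we list the shortcuts with error in $(\delta^-,\delta^+)$ and pick one uniformly at random. We compute its error, test it for feasibility, and update $\delta^-$ or $\delta^+$.

With constant probability, a round shrinks the list by a constant factor. After $O(\log n)$ expected rounds the list is empty. The optimum is the error of some shortcut, so it then equals $\delta^+$. ∎

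## 5 The Hausdorff distance and the remaining norms

For the Hausdorff distance, the split into one term per endpoint has a closed form. The terms are the lengths of the tangents from $p_i$ and $p_j$ to the ball of radius $\delta$ around $p_k$. They play the role that the distances to a separating vertex play in [14].

**Theorem 14.** *Let $T[i,k]=\sqrt{s_{ik}-\delta^2}$ if $i<k$ and $s_{ik}>\delta^2$, and let $T[i,k]=-\infty$ otherwise. A shortcut $(i,j)$ is valid for the Hausdorff distance if and only if $(T\otimes T)[i,j]\le\|p_i-p_j\|$.*

*Proof.* Only indices with $i<k<j$ can contribute a finite term. Fix such a $k$, and let $a=s_{ik}-\delta^2$ and $b=s_{kj}-\delta^2$. If $a\le0$ or $b\le0$, then $I_k$ contains $0$ or $1$, and the term is $-\infty$.

Otherwise, (1) shows that $\lambda\in I_k$ exactly when $0<\lambda<1$ and

$$\frac a\lambda+\frac b{1-\lambda}\le s_{ij}.$$

By the Cauchy–Schwarz inequality, the left side is at least $(\sqrt a+\sqrt b)^2$. Equality holds at $\lambda=\sqrt a/(\sqrt a+\sqrt b)$. So $I_k\neq\emptyset$ if and only if $T[i,k]+T[k,j]\le\sqrt{s_{ij}}$. Now apply Lemma 1. ∎

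Every algorithm for the real $(\max,+)$ product therefore solves Euclidean Hausdorff simplification, with $O(n^2d)$ additional time.

Finally, we complete the classification of the $L_p$ norms.

**Corollary 15.** *Assume the $\forall\forall\exists$-OV hypothesis, and let $p\in[1,\infty]$. Local Hausdorff simplification under $L_p$ can be solved in $O(n^{3-\varepsilon}\,\mathrm{poly}(d))$ time for some $\varepsilon>0$ if and only if $p\in\{2,\infty\}$. The same holds for local Fréchet simplification.*

*Proof.* The lower bounds are those of [5], and the case $p=2$ is Theorem 5.

Let $p=\infty$, and assume $d\ge2$ by padding. Lemma 1 holds with $I_k$ defined by the $L_\infty$ ball around $p_k$. This interval is an intersection of $d$ intervals, one per coordinate. A conflict therefore comes from one empty coordinate interval, or from a left endpoint in one coordinate that exceeds a right endpoint in one coordinate.

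So a shortcut is valid if and only if it is valid in each of the $\binom d2$ coordinate planes. In the plane, all valid $L_\infty$ shortcuts can be listed in $O(n^2)$ time for either distance [8, 18]. The total time is $O(d^2n^2)$. ∎

## References

1. P. K. Agarwal and K. R. Varadarajan. Efficient algorithms for approximating polygonal chains. *Discrete Comput. Geom.* 23, 2000.
2. J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. Preprint, 2026. (Cited from memory. The statement we use is proved in Appendix A.)
3. L. Barba, J. Cardinal, J. Iacono, S. Langerman, A. Ooms, and N. Solomon. Subquadratic algorithms for algebraic 3SUM. *Discrete Comput. Geom.* 61, 2019.
4. G. Barequet, D. Z. Chen, O. Daescu, M. T. Goodrich, and J. Snoeyink. Efficiently approximating polygonal paths in three and higher dimensions. *Algorithmica* 33, 2002.
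5. K. Bringmann and B. R. Chaudhury. Polyline simplification has cubic complexity. SoCG 2019. arXiv:1810.00621.
6. K. Buchin, M. Buchin, M. Konzack, W. Mulzer, and A. Schulz. Fine-grained analysis of problems on curves. EuroCG 2016.
7. T. M. Chan, V. Vassilevska Williams, and Y. Xu. Hardness for triangle problems under even more believable hypotheses: reductions from real APSP, real 3SUM, and OV. STOC 2022.
8. W. S. Chan and F. Chin. Approximation of polygonal curves with minimum number of line segments or minimum error. *Int. J. Comput. Geom. Appl.* 6, 1996.
9. B. Chazelle. Cutting hyperplanes for divide-and-conquer. *Discrete Comput. Geom.* 9, 1993.
10. D. Coppersmith. Rapid multiplication of rectangular matrices. *SIAM J. Comput.* 11, 1982.
11. M. L. Fredman. New bounds on the complexity of the shortest path problem. *SIAM J. Comput.* 5, 1976.
12. M. Godau. A natural metric for curves: computing the distance for polygonal chains and approximation algorithms. STACS 1991.
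13. L. J. Guibas, J. Hershberger, J. S. B. Mitchell, and J. Snoeyink. Approximating polygons and subdivisions with minimum-link paths. *Int. J. Comput. Geom. Appl.* 3, 1993.
14. I. van der Hoog, T. van der Horst, E. Rotenberg, and L. Wulf. Fréchet distance in unweighted planar graphs. arXiv:2504.17342, 2025.
15. H. Imai and M. Iri. Polygonal approximations of a curve: formulations and algorithms. In *Computational Morphology*, 1988.
16. J. Matoušek. Computing dominances in $E^n$. *Inf. Process. Lett.* 38, 1991.
17. A. Schönhage. Partial and total matrix multiplication. *SIAM J. Comput.* 10, 1981.
18. S. Storandt and J. Zink. Polyline simplification under the local Fréchet distance has almost-quadratic runtime in 2D. arXiv:2201.01344.
19. S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, 2006.

## A Thin matrix products

We prove Lemma 3. The construction is that of Alman and Vassilevska Williams [2], which builds on Schönhage [17] and Coppersmith [10]. We claim no novelty for it.

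**An identity with ten products.** There are seven *left* variables: the *outer* variables $x_1,x_2,x_3$ and the *inner* variables $u_{ab}$ for $a,b\in[2]$. There are seven *right* variables: the outer $y_1,y_2,y_3$ and the inner $v_{ab}$ for $a,b\in[2]$.

Extend $u$ to a $3\times3$ array whose third column is zero and whose columns sum to zero. Extend $v$ to a $3\times3$ array whose third row is zero and whose rows sum to zero. For the ten symbols in $\Sigma=\{0\}\cup[3]^2$, define the linear forms

$$\phi_{ab}=x_a+u_{ab},\qquad\psi_{ab}=y_b+v_{ab},\qquad\phi_0=-(x_1+x_2+x_3),\qquad\psi_0=y_1+y_2+y_3.$$

The terms $x_ay_b$ cancel against $\phi_0\psi_0$. The mixed terms vanish because of the zero sums. Hence

$$\sum_{\sigma\in\Sigma}\phi_\sigma\psi_\sigma=\sum_{a,b\in[2]}u_{ab}v_{ab}. \tag{2}$$

We write $\phi_\sigma[\xi]\in\{-1,0,1\}$ for the coefficient of a variable $\xi$ in $\phi_\sigma$, and likewise $\psi_\sigma[\xi']$.

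**Parameters.** By padding and enlarging $C$, we may assume $D=4^m$. Choose $\theta\in(0,\frac12)$ with $(9e/\theta)^\theta\le4^{\eta/2}$. Then choose an integer $c>1$ so large that $\gamma=9/(c-1)$ satisfies $\gamma^\theta\le1/16$. Set

$$t=\lfloor\theta m\rfloor,\qquad L=cm,\qquad\kappa=\Big\lfloor\tbinom Lm^{1/2}\Big\rfloor,\qquad M=\tbinom Lm9^{L-m}.$$

Note that $\gamma\le\frac12$ and $\gamma^t=O(D^{-2})$.

Cut the rows of $X$ and the columns of $Y$ into *bands* of size $\kappa3^{L-m}$, padding the last band with zeros. For large $C$, this at most doubles $N$. A *tile* is a pair of a row band and a column band. Each tile covers at least $M/4$ entries of the product, so there are $O(N^2/M)$ tiles.

**Encoding the bands.** Index the rows of a row band by $(\rho,\mathbf a)\in[\kappa]\times[3]^{L-m}$. Index the columns of a column band by $(\rho',\mathbf b)$ from the same set. Index the inner dimension by $\mathbf k\in([2]^2)^m$. Fix distinct sets $Q_{\rho\rho'}\subseteq[L]$ of size $m$, one for each $(\rho,\rho')\in[\kappa]^2$.

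For a row band, we define a number $\hat X[\xi]$ for each string $\xi$ of $L$ left variables. Suppose the positions of its inner variables form the set $Q_{\rho\rho'}$, its outer variables spell $\mathbf a$, and its inner variables spell $\mathbf k$. Then $\hat X[\xi]=X[(\rho,\mathbf a),\mathbf k]$. All other strings get the value 0.

For a column band, define $\hat Y[\xi']=Y[\mathbf k,(\rho',\mathbf b)]$ in the same way on strings of right variables. For each $\omega\in\Sigma^L$, compute

$$\Phi_\omega=\sum_\xi\hat X[\xi]\prod_{l=1}^L\phi_{\omega_l}[\xi_l],\qquad\Psi_\omega=\sum_{\xi'}\hat Y[\xi']\prod_{l=1}^L\psi_{\omega_l}[\xi'_l].$$

Each array depends on one band only. Computing all arrays directly takes $O(N\cdot L\cdot70^L)$ time, which is $O(N^2/D)$ for large $C$.

Consider the entry in row $(\rho,\mathbf a)$ and column $(\rho',\mathbf b)$ of a tile, and let $Q=Q_{\rho\rho'}$. Let $\Omega\subseteq\Sigma^L$ consist of the strings that are arbitrary on $Q$ and spell $(\mathbf a_1,\mathbf b_1),\dots,(\mathbf a_{L-m},\mathbf b_{L-m})$ outside $Q$. We claim that the entry equals

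$$\sum_{\omega\in\Omega}\Phi_\omega\Psi_\omega. \tag{3}$$

To see this, expand (3) and consider a pair $(\xi,\xi')$ that contributes. By (2), the two strings have matching inner variables at every position of $Q$. Strings with a non-zero value have exactly $m$ inner variables, so both strings are outer at all other positions. At these positions, the coefficients force $\xi$ to spell $\mathbf a$ and $\xi'$ to spell $\mathbf b$. What remains is $\sum_{\mathbf k}X[(\rho,\mathbf a),\mathbf k]\,Y[\mathbf k,(\rho',\mathbf b)]$, as claimed.

**Preprocessing a tile.** A *box* is a string in $(\Sigma\cup\{*\})^L$ such that every $0$ precedes every $*$, and at most $m-t$ positions hold $0$ or $*$. Its value is the sum of $\Phi_\omega\Psi_\omega$ over all $\omega$ obtained by filling in the stars.

Let $\beta_f=\binom Lf9^{L-f}$ be the number of strings in $\Sigma^L$ with exactly $f$ zeros. Then $\beta_m=M$. For $1\le f\le m$ we have $\beta_{f-1}/\beta_f=9f/(L-f+1)\le\gamma$. Replacing stars by zeros maps at most $m+1$ boxes to each string. So the number of boxes is at most

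$$(m+1)\sum_{f\le m-t}\beta_f\le2(m+1)\gamma^tM=O(mM/D^2).$$

We compute their values in order of increasing number of stars and store them in a trie. A box without stars needs one multiplication. Any other box is the sum of the ten boxes obtained by filling in its first star.

This takes $m^{O(1)}M/D^2=O(M/D)$ time per tile, and $O(N^2/D)$ time in total. All numbers have $O(L)=O(\log N)$ bits.

**Answering a query.** To evaluate (3), we go through the positions of $Q$ from left to right and branch on the ten symbols. A branch stops in one of two ways.

- It has chosen $t$ non-zero symbols. We put stars in the remaining positions of $Q$. The result is a box, and we look up its value.
- It exhausts $Q$ first. The result is a single string $\omega$, and we compute $\Phi_\omega\Psi_\omega$.

The branches partition $\Omega$. Their number is

$$\sum_{f\le t}\binom mf9^f\le(9e/\theta)^{\theta m}\le D^{\eta/2}.$$

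Each branch costs $m^{O(1)}$ time, so a query takes $O(D^\eta)$ time. This proves Lemma 3. ∎
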